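\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MD}{\textsc{Metric Dimension}}

\begin{document}

\title{On the complexity of the metric dimension for graphs of bounded bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices resolves a graph if no two vertices have the same distances to its elements, and the metric dimension is the least size of such a set. We show that computing it is NP-hard on bipartite graphs of bandwidth at most $12$. This settles a case left open by Galby, Khazaliya, Mc~Inerney, Sharma and Tale. For bandwidth at most $18$, we show that deciding whether the metric dimension is at most $k$ is W[1]-complete with parameter $k$, and that it cannot be done in time $f(k)n^{o(k)}$ unless the Exponential Time Hypothesis fails.
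\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. In a connected graph $G$ on $n$ vertices, write $d(u,v)$ for the distance between $u$ and $v$. A vertex $w$ \emph{resolves} the pair $\{u,v\}$ if $d(w,u)\neq d(w,v)$. A set $R\subseteq V(G)$ is \emph{resolving} if every pair of distinct vertices is resolved by an element of $R$, and the \emph{metric dimension} $\beta(G)$ is the least size of a resolving set. The problem \MD\ asks, given $G$ and an integer $k$, whether $\beta(G)\le k$. It belongs to NP, and exhaustive search solves it in time $n^{k+O(1)}$.

The notion goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}, who determined it for trees. Call a pendant path a \emph{leg} of the vertex from which it hangs. A resolving set must meet all but at most one of the legs at each vertex, and in a tree other than a path this requirement gives the exact value of $\beta$. Mitsche and Ru\'e~\cite{MR} based their limit laws for random forests on a consequence of this rule. They split a tree into its \emph{special tree}, obtained by suppressing the vertices of degree $2$, and the lengths of the suppressed chains. The special tree alone determines $\beta$, so the lengths can be put back afterwards by a substitution.

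In general \MD\ is NP-complete~\cite{KRR}, and much work has gone into finding out how far from trees it stays tractable. D\'iaz, Pottonen, Serna and van Leeuwen~\cite{DPSL} solved it in polynomial time on outerplanar graphs. It is fixed-parameter tractable with respect to the max leaf number, by a theorem of Eppstein~\cite{Epp}, and with respect to tree-length plus maximum degree, by a theorem of Belmonte, Fomin, Golovach and Ramanujan~\cite{BFGR}.

On the negative side, Bonnet and Purohit~\cite{BP} proved W[1]-hardness with respect to pathwidth on graphs of constant degree, and Li and Pilipczuk~\cite{LP} proved NP-hardness for pathwidth $24$. Recently Benoit~\cite{Ben} obtained NP-completeness for graphs of treewidth $2$ and pathwidth at most $4$. Chakraborty, Ordyniak and Siebertz~\cite{COS} obtained it for bag-connected treewidth $3$, and showed that the problem is fixed-parameter tractable with respect to bag-connected pathwidth.

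The \emph{bandwidth} of $G$ is the least $b$ for which the vertices can be ordered so that the ends of every edge are at most $b$ places apart. A graph of bandwidth $b$ has pathwidth at most $b$, maximum degree at most $2b$, and at most $2br+1$ vertices in any ball of radius $r$. Bounded bandwidth is thus a much stronger restriction than bounded pathwidth and degree. Galby, Khazaliya, Mc~Inerney, Sharma and Tale~\cite[Figure~1]{Gal} charted the structural parameterizations of \MD\ and left bandwidth open. As far as we know, neither an algorithm nor any form of hardness has been published for it. Our first result rules out even a polynomial algorithm for each fixed bandwidth, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:NP}
\MD\ is NP-complete on bipartite graphs of bandwidth at most $12$.
\end{theorem}

One may still hope that small resolving sets are easy to find in such graphs. Hartung and Nichterlein~\cite{HN} proved that the problem is W[2]-complete with parameter $k$ on graphs of maximum degree $3$, and that time $n^{o(k)}$ is out of reach there under a standard assumption. Bonnet and Purohit~\cite{BP} asked about the combined parameter treewidth plus $k$. Our second result determines the complexity in $k$ when even the bandwidth is constant. We write ETH for the Exponential Time Hypothesis.

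\begin{theorem}\label{thm:param}
Fix $b\ge 18$, and restrict \MD\ to graphs of bandwidth at most $b$.
\begin{itemize}
\item[(i)] The problem is W[1]-complete with parameter $k$.
\item[(ii)] Unless ETH fails, it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable function $f$.
\end{itemize}
Both statements remain true for bipartite graphs.
\end{theorem}

\textbf{Comparison with earlier reductions.} The closest earlier argument is that of Li and Pilipczuk~\cite{LP}. They put the possible choices on one side of a separator of constant size and the pairs to be resolved on the other, and they encode the input in the distances to the separator. We follow this plan. Their separator vertices have unbounded degree, however, and their construction uses a number of forced vertices that grows with the input. We replace the separator by a few parallel paths, along which the gadgets are placed one after another. We also introduce a selection gadget that offers arbitrarily many choices at a cost of three vertices of the resolving set. Forcing a vertex by a pair of twins is standard~\cite{BP,LP}, and symmetric cycles and pairs involving a leaf are used in~\cite{Gal}.

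Like the trees in~\cite{MR}, our graphs can be split into a special graph and chain lengths. Our special graph depends only on the number of items in the input. Slater's rule and a symmetric variant of it, applied to this graph, give a lower bound on $\beta$ and confine every resolving set of that size to the selection gadgets. All the numerical data go into the chain lengths. In a tree these lengths would be irrelevant; here they decide whether the lower bound is attained.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:prel} collects the tools. Section~\ref{sec:rails} presents the construction and deduces Theorem~\ref{thm:NP} from it. Theorem~\ref{thm:param} is proved in Section~\ref{sec:param}.

\section{Preliminaries}\label{sec:prel}

We write $[N]=\{1,\dots,N\}$. The interval $[t_1,t_2]$ is a set of integers, and it is empty if $t_1>t_2$.

\medskip
\paragraph{\textbf{Slater's rule}} To attach a \emph{fork} at a vertex $u$ is to add a new vertex adjacent to $u$ and to two new leaves. These leaves are two legs at the same vertex. Part (i) below is the rule for two legs of equal length, stated for an arbitrary symmetry.

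\begin{lemma}\label{lem:fork}
Let $G_0$ be a connected graph.
\begin{itemize}
\item[(i)] If $\phi$ is an automorphism of $G_0$ other than the identity, then every resolving set contains a vertex moved by $\phi$.
\item[(ii)] Let $U\subseteq V(G_0)$ with $|U|\ge2$, and obtain $G$ by attaching a fork at each vertex of $U$. Then
\[
\beta(G)=|U|+\min\{|Z| : Z\subseteq V(G_0),\ U\cup Z \text{ is a resolving set of } G_0\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
A vertex fixed by $\phi$ has the same distance to $v$ as to $\phi(v)$, which gives (i).

For (ii), note that forks do not change the distances within $G_0$, and that a vertex of the fork at $u$ resolves the same pairs of $V(G_0)$ as $u$ does. By (i), a resolving set $R$ of $G$ contains a leaf of every fork. So $Z=R\cap V(G_0)$ is admissible in the minimum, and $|Z|\le |R|-|U|$.

Conversely, add one leaf of every fork to an admissible set $Z$. All pairs in $V(G_0)$ are then resolved. The leaf chosen at $u$ and its neighbour are the only vertices at distance $0$ and $1$ from that leaf. The only vertices at distance $2$ are $u$ and the other leaf, and these two are resolved by the leaf chosen in any other fork.
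\end{proof}

\paragraph{\textbf{Layouts}} A \emph{$W$-lane layout} of $G$ is an injective map $V(G)\to\Z\times[W]$, whose two coordinates we call \emph{slot} and \emph{lane}, with the following property. The ends of each edge lie either in the same slot, or in the same lane and in consecutive slots. Ordering the vertices by $W\cdot\mathrm{slot}+\mathrm{lane}$ shows that a graph with such a layout has bandwidth at most $W$. We also use the following algorithm.

\begin{theorem}[Saxe~\cite{Sax}]\label{thm:saxe}
For fixed $b$, one can decide in polynomial time whether a graph has bandwidth at most $b$, and find a corresponding ordering if it does.
\end{theorem}

\paragraph{\textbf{Parameterized complexity}} We need one lower bound and one criterion for membership in W[1].

\begin{theorem}[\cite{DF,CHKX}]\label{thm:clique}
Deciding whether a graph on $\nu$ vertices has a clique of size $\kappa$ is W[1]-hard with parameter $\kappa$. Unless ETH fails, it cannot be done in time $f(\kappa)\nu^{o(\kappa)}$ for any computable $f$.
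\end{theorem}

\begin{theorem}[Chen, Flum and Grohe~\cite{CFG}]\label{thm:machine}
A problem with input size $n$ and parameter $k$ belongs to W[1] if it is decided by a nondeterministic random access machine with the following properties, for some computable $f,g$ and some polynomial $\pi$. The number of steps, the addresses used and the numbers stored are all at most $f(k)\pi(n)$, and numbers are guessed only during the last $g(k)$ steps of a run.
\end{theorem}

\section{The rail model}\label{sec:rails}

In this section we encode a geometric covering problem in a graph of small bandwidth. The graph is built in Subsection~\ref{sub:construction}. Its resolving sets are analysed in Subsection~\ref{sub:metric}, which ends with the proof of Theorem~\ref{thm:NP}.

\subsection{Construction}\label{sub:construction}

\subsubsection{Definitions. The covering problem}
Fix $D\ge2$. For $x,q\in\Z^D$, say that $q$ \emph{covers} $x$ if $x_j\le q_j$ for every $j\in[D]$. An instance of $D$-\textsc{Cover} consists of a nonempty finite set $P\subseteq\Z^D$ of \emph{targets} and nonempty finite \emph{classes} $Q_1,\dots,Q_c\subseteq\Z^D$, with all numbers written in unary. A \emph{solution} is a choice of one vector from each class such that every target is covered by a chosen vector.

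\begin{proposition}\label{prop:main}
From an instance of $D$-\textsc{Cover} with $c$ classes one can construct, in polynomial time, a connected bipartite graph $G$ of bandwidth at most $3D+6$ such that $\beta(G)\ge 2D+3c$, with equality if and only if the instance has a solution.
\end{proposition}

Translating all vectors by the same amount does not change the answer. We therefore assume that they all lie in $[N]^D$, for some $N$ polynomial in the size of the instance, and that in each of them the first coordinate is larger than the second.

\subsubsection{The graph and its chain lengths}
We list a sequence of \emph{stations}, numbered $0,1,\dots,m$. The first and the last are \emph{terminals}. After station $0$ come $c$ \emph{blocks}. Block $i$ consists of a \emph{guard}, one \emph{choice station} for each $q\in Q_i$, and a second guard. After the blocks comes one \emph{target station} for each $x\in P$. Every guard is given the vector $q=(1,0,\dots,0)$, which covers no target. Put
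\[
M=2mN+1,\qquad L=2M,\qquad T=mL,
\]
and define numbers $\ell_{s,0},\dots,\ell_{s,D}$ for each station $s$ by Table~\ref{tab:arms}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|c}
Station $s$ & $\ell_{s,0}$ & $\ell_{s,j}$ for $j\in[D]$\\\hline
terminal & $M$ & $M$\\
guard or choice station with vector $q$ & $M+2N$ & $M+2q_j$\\
target station with vector $x$ & $M$ & $M+2(N-x_j)$
\end{tabular}
\caption{The lengths of the arms.}\label{tab:arms}
\end{center}
\end{table}

All these numbers are odd, and
\begin{equation}\label{eq:range}
M\le \ell_{s,j}\le M+2N<2M,\qquad\quad \ell_{s,1}\ne\ell_{s,2}\ \text{ unless $s$ is a terminal}.
\end{equation}
The graph $G_0$ has the following parts.
\begin{itemize}
\item[(a)] \emph{Rails.} For $j=0,\dots,D$, rail $j$ is a path $r_j(0),r_j(1),\dots,r_j(T)$.
\item[(b)] \emph{Arms.} Station $s$ has a \emph{centre} $z_s$. For $j=0,\dots,D$, arm $j$ of the station is a path of length $\ell_{s,j}$ from $r_j(sL)$ to $z_s$, with new interior vertices.
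\item[(c)] \emph{Selectors.} Suppose that block $i$ consists of the stations $s,\dots,s'$. Its selector is a pair of new disjoint paths $Y_i,Y_i'$, each of length $(s'-s)(L+2N)$. For $s\le t\le s'$, let $y_t\in Y_i$ and $y_t'\in Y_i'$ be the vertices at distance $(t-s)(L+2N)$ from the start of these paths. Join both to $z_t$ by an edge.
\item[(d)] \emph{Leaves.} For each target station $s$, attach a leaf $u_s$ to $z_s$.
\end{itemize}
Corresponding vertices of $Y_i$ and $Y_i'$ form a \emph{mirror pair} of block $i$. For a target station $s$, let $v_s$ be the neighbour of $z_s$ on arm $0$, and call $\{u_s,v_s\}$ a \emph{test pair}.

Let $U$ consist of the centres of the $2c$ guards and the $2D$ rail ends $r_j(0),r_j(T)$ with $j\in[D]$. The ends of rail $0$ are not in $U$. The graph $G$ is obtained from $G_0$ by attaching a fork at each vertex of $U$.

The graph $G$ is connected and has $O(m^2N)$ vertices. It is bipartite: colour $r_j(p)$ by the parity of $p$, colour the centres odd and the vertices $y_t,y_t'$ even, and use that the arms have odd length while $L$ and $L+2N$ are even. After suppressing the vertices of degree $2$ we are left with a graph that depends only on $D$, $|P|$ and $|Q_1|,\dots,|Q_c|$.

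\subsubsection{The layout}
The stations are far enough apart for each to be laid out before the next begins.

\begin{lemma}\label{lem:layout}
The graph $G$ has a $(3D+6)$-lane layout.
\end{lemma}

\begin{proof}
For each $j=0,\dots,D$ we use one rail lane and two arm lanes. In addition there are two selector lanes and one centre lane. Put $r_j(p)$ in slot $p$ of rail lane $j$. Put $z_s$ in slot $sL$ of the centre lane, and $u_s$, if it exists, in slot $sL$ of a selector lane.

Arm $j$ of station $s$ has an even number $\ell_{s,j}-1<2M$ of interior vertices. Half of them run forward from slot $sL$ in the first arm lane of $j$, and the other half return to slot $sL$ in the second. They occupy only slots in $[sL,sL+M-2]$. For the last station we do the same in the opposite direction, using slots in $[T-M+2,T]$.

The paths $Y_i$ and $Y_i'$ run in the two selector lanes, with $y_t$ and $y_t'$ in slot $tL$. Between consecutive stations $t$ and $t+1$ of the block, each path must be longer than the straight route by $2N$. For $p=tL+M,\,tL+M+2,\dots,\,tL+M+2N-2$, replace its edge between slots $p$ and $p+1$ by three edges passing through the same two slots of an arm lane. The two paths use different arm lanes. These detours lie in $[tL+M,(t+1)L-2]$, where there are no arms.

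It remains to place the forks. For the fork at the centre of a guard in slot $p$, put its middle vertex in slot $p-1$ of the centre lane, one leaf in slot $p-2$ of that lane, and the other leaf in slot $p-1$ of an arm lane. The fork at $r_j(0)$ is placed in the same way in slots $-1$ and $-2$, using rail lane $j$ and an arm lane of $j$. The fork at $r_j(T)$ uses the same lanes in slots $T+1$ and $T+2$. None of these places was occupied before.
\end{proof}

\subsection{Metric analysis}\label{sub:metric}

By Lemma~\ref{lem:fork}(ii) we may work in $G_0$. Give every vertex $v$ outside the selectors a \emph{position} $p(v)$: the vertex $r_j(p)$ has position $p$, and the arms, centre and leaf of station $s$ have position $sL$. Let $H_i$ be the subgraph induced by $Y_i$, $Y_i'$ and the centres of block $i$.

\begin{lemma}\label{lem:dist}
For every station $s$, all $j,j'\in[0,D]$ and all $p\in[0,T]$, the following hold.
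\begin{itemize}
\item[(i)] $d(z_s,r_j(p))=\ell_{s,j}+|p-sL|$.
\item[(ii)] For $e\in\{0,T\}$, the distance $d(r_j(e),r_{j'}(p))$ is $|p-e|$ if $j=j'$, and $|p-e|+2M$ otherwise.
\item[(iii)] Every shortest path between two vertices of $H_i$ lies in $H_i$.
\end{itemize}
\end{lemma}

\begin{proof}
A path whose ends are rail vertices or centres is a concatenation of rail edges, whole arms and \emph{trips}, where a trip joins two different centres through a selector. An arm has length at least $M$ and does not change the position. A trip from $z_t$ to $z_{t'}$ has length $|t-t'|(L+2N)+2$ and changes the position by $|t-t'|L$. Hence a path from $v$ to $v'$ with $\alpha$ arms and $\tau$ trips has length at least
\begin{equation}\label{eq:excess}
|p(v)-p(v')|+\alpha M+2\tau N.
\end{equation}

A path from $z_s$ to $r_j(p)$ has $\alpha\ge1$. If $\alpha\ge2$ or $\tau\ge1$, then by~\eqref{eq:range} and~\eqref{eq:excess} its length is at least $|p-sL|+\ell_{s,j}$. The only other path follows arm $j$ of station $s$ and then rail $j$, and it has exactly this length. This proves (i).

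A path between different rails has $\alpha\ge2$, and the route through the terminal at position $e$ attains the bound~\eqref{eq:excess} with $\alpha=2$ and $\tau=0$. This proves (ii), the case $j=j'$ being clear from~\eqref{eq:excess}.

For (iii), a subpath that leaves $H_i$ and returns to it joins two centres $z_t,z_{t'}$ of the block and has $\alpha\ge2$. Since $2M=4mN+2$, its length is at least $|t-t'|L+2M>|t-t'|(L+2N)+2$. So it is longer than a trip between the same centres.
\end{proof}

Next we show that the forced vertices leave only the two intended kinds of pairs.

\begin{lemma}\label{lem:pairs}
Every pair of vertices of $G_0$ not resolved by $U$ is a mirror pair or a test pair. Each vertex of $Y_i\cup Y_i'$ resolves all mirror pairs of block $i$. The rail ends in $U$ resolve no test pair.
\end{lemma}

\begin{proof}
Let $f,f'\in U$ be the centres of the two guards of block $i$. By Lemma~\ref{lem:dist}(iii) there are exactly two shortest paths from $f$ to $f'$, one through $Y_i$ and one through $Y_i'$. A vertex $v$ therefore satisfies $d(f,v)+d(v,f')=d(f,f')$ if and only if $v\in Y_i\cup Y_i'\cup\{f,f'\}$. For $v\in Y_i\cup Y_i'$, the value $d(f,v)$ determines $v$ up to its mirror image. Thus an unresolved pair containing a selector vertex is a mirror pair.

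Let $w,y\in Y_i$, and let $y'$ be the mirror image of $y$. A path in $H_i$ from $w$ to $y'$ passes through a centre, so it has at least two more edges than the subpath of $Y_i$ from $w$ to $y$. By Lemma~\ref{lem:dist}(iii), $w$ resolves $\{y,y'\}$. The case $w\in Y_i'$ is symmetric.

Now let $v$ lie outside the selectors, and let $j\in[D]$. A shortest path from a rail end to an interior vertex of an arm enters the arm at one of its two ends. So Lemma~\ref{lem:dist}(i) and (ii) give
\[
d(r_j(0),v)=p(v)+\delta_j(v),\qquad d(r_j(T),v)=T-p(v)+\delta_j(v),
\]
where $\delta_j$ is as follows. On rail $j$ it is $0$, and on every other rail it is $2M$. We have $\delta_j(z_s)=\ell_{s,j}$ and $\delta_j(u_s)=\ell_{s,j}+1$. If $v$ is the vertex of arm $j'$ of station $s$ that is $h$ steps from the rail, where $0\le h<\ell_{s,j'}$, then
\begin{equation}\label{eq:delta}
\delta_j(v)=\begin{cases} h & \text{if } j'=j,\\
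\min\{2M+h,\ \ell_{s,j}+\ell_{s,j'}-h\} & \text{if } j'\ne j.\end{cases}
\end{equation}
The distances from $v$ to $U$ thus determine $p(v)$ and $\delta_1(v),\dots,\delta_D(v)$. If $p(v)$ is not a multiple of $L$, then $v$ is a rail vertex, and these numbers identify its rail.

Suppose that $p(v)=sL$. By~\eqref{eq:range}, the second value in~\eqref{eq:delta} exceeds $\ell_{s,j}$. Hence $\delta_j(v)<\ell_{s,j}$ exactly when $v\neq z_s$ lies on arm $j$, and in that case $\delta_j(v)$ identifies $v$. Also $\delta_j(v)=\ell_{s,j}$ only for $v=z_s$. We are left with the other vertices of arm $0$, and with $u_s$.

If $s$ is a terminal, then $\delta_1=2M-h$ is injective on arm $0$. Otherwise, suppose that the vertices $h$ and $h'>h$ steps along arm $0$ have the same $\delta_1$ and the same $\delta_2$. The minimum in~\eqref{eq:delta} must then be attained by the increasing term at $h$ and by the decreasing term at $h'$. So
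\[
2M+h=\ell_{s,j}+\ell_{s,0}-h'\qquad\text{for } j=1,2,
\]
which contradicts $\ell_{s,1}\ne\ell_{s,2}$. The vertices of arm $0$ are therefore resolved from each other. Finally, for a target station,~\eqref{eq:delta} gives $\delta_j(v_s)=\ell_{s,j}+1=\delta_j(u_s)$ for all $j\in[D]$. So the rail ends in $U$ do not resolve $u_s$ from $v_s$, and they do resolve $u_s$ from every other vertex of arm $0$.
\end{proof}

A test pair is resolved by those vertices that have a shortest path to the centre through arm $0$. The chain lengths turn this into the covering relation.

\begin{lemma}\label{lem:test}
Let $t$ be a guard or a choice station, with vector $q$.
\begin{itemize}
\item[(i)] Each of $z_t$ and $y_t$ resolves the test pair of a target $x$ if and only if $q$ covers $x$.
\item[(ii)] For every $w\in Y_i\cup Y_i'$ there is a vector in $Q_i$ that covers all targets whose test pairs are resolved by $w$.
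\end{itemize}
\end{lemma}

\begin{proof}
Let $s$ be the station of the target $x$, write $\rho_j=r_j(sL)$, and let $w$ be a vertex of some $H_i$. Then
\begin{gather*}
d(w,z_s)=\min_{0\le j\le D}\bigl(d(w,\rho_j)+\ell_{s,j}\bigr),\qquad d(w,u_s)=d(w,z_s)+1,\\
d(w,v_s)=\min\{d(w,z_s)+1,\ d(w,\rho_0)+\ell_{s,0}-1\}.
\end{gather*}
As $G_0$ is bipartite, $d(w,\rho_0)+\ell_{s,0}$ and $d(w,z_s)$ have the same parity. So $w$ resolves the test pair exactly when these two numbers are equal, that is, when
\begin{equation}\label{eq:test}
d(w,\rho_0)\le d(w,\rho_j)+2(N-x_j)\qquad\text{for all } j\in[D].
\end{equation}
For $w=z_t$, Lemma~\ref{lem:dist}(i) turns~\eqref{eq:test} into $2N\le 2q_j+2(N-x_j)$. This says that $q$ covers $x$.

Now let $w\in Y_i\cup Y_i'$. Every path from $w$ to a rail passes through a centre of block $i$, and the target stations come after all the blocks. Hence
\begin{equation}\label{eq:exit}
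d(w,\rho_j)=\min_{t'\text{ in block }i}\bigl(d(w,z_{t'})+\ell_{t',j}+(s-t')L\bigr).
\end{equation}
If $w=y_t$, then $d(w,z_{t'})=1+|t-t'|(L+2N)$ by Lemma~\ref{lem:dist}(iii). Since $|\ell_{t',j}-\ell_{t,j}|\le2N$, the minimum in~\eqref{eq:exit} is attained at $t'=t$. So $d(y_t,\rho_j)=1+d(z_t,\rho_j)$ for all $j$, and~\eqref{eq:test} holds for $y_t$ if and only if it holds for $z_t$. This proves (i).

For (ii), let $t^*$ attain the minimum in~\eqref{eq:exit} for $j=0$. We can choose $t^*$ independently of the target station $s$. Then
\[
d(w,\rho_0)=d(w,z_{t^*})+d(z_{t^*},\rho_0),\qquad d(w,\rho_j)\le d(w,z_{t^*})+d(z_{t^*},\rho_j)\quad\text{for } j\in[D].
\]
So whenever~\eqref{eq:test} holds for $w$, it holds for $z_{t^*}$. If $t^*$ is a choice station, its vector has the required property by (i). If $t^*$ is a guard, then $w$ resolves no test pair, and any vector of $Q_i$ will do.
\end{proof}

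\begin{proof}[Proof of Proposition~\ref{prop:main}]
The bandwidth is bounded by Lemma~\ref{lem:layout}. By Lemma~\ref{lem:fork}(ii), $\beta(G)$ equals $2D+2c$ plus the least size of a set $Z$ such that $U\cup Z$ resolves $G_0$. Exchanging $Y_i$ with $Y_i'$ is an automorphism of $G_0$ that fixes all other vertices. By Lemma~\ref{lem:fork}(i), every such $Z$ meets each of the $c$ selectors. Thus $\beta(G)\ge2D+3c$.

Suppose that equality holds. Then some such $Z$ consists of one vertex from each selector. No vertex of $U$ resolves a test pair, by Lemma~\ref{lem:pairs} for the rail ends and by Lemma~\ref{lem:test}(i) for the guards. So $Z$ resolves all test pairs, and Lemma~\ref{lem:test}(ii) gives a solution.

Conversely, given a solution, let $Z$ consist of the vertices $y_t$ of the $c$ chosen stations. This set resolves all mirror pairs by Lemma~\ref{lem:pairs} and all test pairs by Lemma~\ref{lem:test}(i). All other pairs are resolved by $U$, again by Lemma~\ref{lem:pairs}.
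\end{proof}

To apply the proposition, we represent integers and intervals by the plane vectors
\begin{equation}\label{eq:lambda}
\lambda(t)=(t,-t),\qquad \lambda[t_1,t_2]=(t_2,-t_1).
\end{equation}
Then $\lambda[t_1,t_2]$ covers $\lambda(t)$ if and only if $t\in[t_1,t_2]$, also when the interval is empty. Covering points on a line by one interval from each of several pairs is known to be hard~\cite{Ark}. We include a short reduction.

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
By Proposition~\ref{prop:main} with $D=2$, it is enough to show that $2$-\textsc{Cover} is NP-hard. Given a formula in conjunctive normal form, take one integer for each clause and one for each occurrence of a literal, so that the occurrences of each literal are consecutive. These integers are the targets. For each variable form a class of two intervals: its positive occurrences and its negative occurrences. For each occurrence form a class of two one-point intervals: the occurrence itself and its clause. Pass to vectors by~\eqref{eq:lambda}.

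Given a satisfying assignment, choose the intervals of the true literals. Let each true occurrence choose its clause, and let each false occurrence choose itself. This covers all targets. Conversely, given a solution, declare true the literals whose intervals were chosen. Each clause is chosen by one of its occurrences. That occurrence can then be covered only by the class of its variable, so its literal is true.
\end{proof}

\section{The parameterized problem: proof of Theorem~\ref{thm:param}}\label{sec:param}

We first prove the lower bounds and then membership in W[1]. For the lower bounds we use Proposition~\ref{prop:main} with $D=4$. Two classes together will cover all but one of the rows in a group, two others all but one of the columns, and a target at the crossing forbids that combination. The device is modelled on the lower bound of Marx and Pilipczuk~\cite{MP} for covering points by rectangles.

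\begin{lemma}\label{lem:clique}
Given a graph $H$ on $[\nu]$ and an integer $\kappa\in[\nu]$, one can construct in polynomial time an instance of $4$-\textsc{Cover} with $4\kappa$ classes that has a solution if and only if $H$ has a clique of size $\kappa$.
\end{lemma}

\begin{proof}
Write $\langle i,v\rangle=(i-1)\nu+v$ for $i\in[\kappa]$ and $v\in[\nu]$. Say that $\langle i,u\rangle$ and $\langle j,v\rangle$ \emph{clash} if $i=j$ and $u\ne v$, or if $i\ne j$ and $uv\notin E(H)$. The second case includes $u=v$.

Let $C=2\kappa\nu+2$, let $\lambda^+=\lambda+(C,C)$, and let $\bot=(-C,-C)$. The values of $\lambda$ used below have coordinates in $[-\kappa\nu-1,\kappa\nu]$. These coordinates are larger than those of $\bot$ and smaller than those of every value of $\lambda^+$ used below. We write a vector of $\Z^4$ as a pair of plane vectors. The targets are
\begin{itemize}
\item[(a)] $(\lambda(t),\lambda(t'))$, for all $t,t'\in[\kappa\nu]$ that clash;
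\item[(b)] $(\bot,\lambda^+(t))$, for all $t\in[\kappa\nu]$;
\item[(c)] $(\lambda^+(t),\bot)$, for all $t\in[\kappa\nu]$.
\end{itemize}
For each $i\in[\kappa]$ there are two classes
\begin{align*}
A_i&=\bigl\{\bigl(\lambda[\langle i,1\rangle,\langle i,v\rangle-1],\ \lambda^+[\langle i,v\rangle,\langle i,\nu\rangle]\bigr): v\in[\nu]\bigr\},\\
B_i&=\bigl\{\bigl(\lambda[\langle i,v\rangle+1,\langle i,\nu\rangle],\ \lambda^+[\langle i,1\rangle,\langle i,v\rangle-1]\bigr): v\in[\nu]\bigr\},
\end{align*}
and two further classes $A_i',B_i'$, obtained by exchanging the two halves of each vector.

Consider a vector of $A_i\cup B_i$, with first interval $I$ and second interval $J$. It covers a target of type (a) exactly when $t\in I$, and one of type (b) exactly when $t\in J$. It covers no target of type (c). Its counterpart in $A_i'\cup B_i'$ covers a target of type (a) exactly when $t'\in I$, one of type (c) exactly when $t\in J$, and none of type (b).

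Suppose that a solution picks the values $a_i,b_i,a_i',b_i'\in[\nu]$ in $A_i,B_i,A_i',B_i'$. The targets of type (b) force $[a_i,\nu]\cup[1,b_i-1]=[\nu]$, that is, $a_i\le b_i$. Then $\langle i,a_i\rangle$ lies in the interval $I$ of no chosen vector of an unprimed class. In the same way, the targets of type (c) force $a_j'\le b_j'$, and $\langle j,a_j'\rangle$ lies in the interval $I$ of no chosen vector of a primed class. So $\langle i,a_i\rangle$ and $\langle j,a_j'\rangle$ do not clash, for any $i$ and $j$. Taking $i=j$ gives $a_i=a_i'$. Taking $i\ne j$ then shows that $a_1,\dots,a_\kappa$ form a clique of size $\kappa$.

Conversely, given a clique $a_1,\dots,a_\kappa$, pick the value $a_i$ in all four classes with index $i$. All targets of types (b) and (c) are covered. An uncovered target of type (a) would have $t=\langle i,a_i\rangle$ and $t'=\langle j,a_j\rangle$ for some $i$ and $j$, but these do not clash.
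\end{proof}

Lemma~\ref{lem:clique} and Proposition~\ref{prop:main} turn $(H,\kappa)$, in time polynomial in $\nu$, into a bipartite graph $G$ of bandwidth at most $18$ such that $\beta(G)\le12\kappa+8$ if and only if $H$ has a clique of size $\kappa$. The new parameter is linear in $\kappa$. So Theorem~\ref{thm:clique} gives part (ii) of Theorem~\ref{thm:param} and the hardness in part (i). The next lemma completes the proof.

\begin{lemma}\label{lem:W1}
For every fixed $b$, \MD\ on graphs of bandwidth at most $b$ belongs to W[1] with parameter $k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:saxe} we may number the vertices $1,\dots,n$ so that the ends of each edge differ by at most $b$. For an interval $I\subseteq[n]$, let $\partial I$ be the set of the at most $2b$ vertices outside $I$ that are within $b$ places of $I$. A path entering $I$ comes from $\partial I$, so
\begin{equation}\label{eq:boundary}
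d(w,u)=\min_{x\in\partial I}\bigl(d(w,x)+d(x,u)\bigr)\qquad\text{for } u\in I,\ w\notin I.
\end{equation}

Let $I,J$ be intervals, possibly equal, and let $X$ be the disjoint union of $\partial I$ and $\partial J$. For distinct $u\in I$ and $v\in J$, put $e(x)=d(x,u)$ on the first part of $X$ and $e(x)=d(x,v)$ on the second. The \emph{profile} of $(u,v)$ is the vector $(e(x)-e(x'))_{x,x'\in X}$. It has at most $16b^2$ entries, all in $[-n,n]$.

By~\eqref{eq:boundary}, whether a vertex $w\notin I\cup J$ resolves $\{u,v\}$ depends only on the order relations, including ties, among the numbers $d(w,x)+e(x)$. So it depends only on whether each entry $e(x)-e(x')$ of the profile is below, equal to or above the threshold $d(w,x')-d(w,x)$.

Let $R$ be a set of at most $k$ vertices that avoids $I\cup J$. Its thresholds cut each coordinate into at most $2k+1$ ranges. They therefore cut the space of profiles into at most $(2k+1)^{16b^2}$ boxes, and two pairs with profiles in the same box are resolved by the same vertices of $R$.

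The machine first computes all distances, together with a table. For each $I$, each $J$ and each box with integer corners in the range $[-n,n]$, the table holds a pair $(u,v)$ whose profile lies in the box, if there is one. This takes time $n^{O(b^2)}$. Stored as nested arrays, the table can be consulted in a constant number of steps.

The machine then guesses $R$, and splits $[n]\setminus R$ into at most $k+1$ intervals. For every two of these, possibly equal, and every box cut out by the thresholds of $R$, it looks up the stored pair and checks that $R$ resolves it. Pairs that meet $R$ are always resolved, so $R$ is a resolving set exactly when all checks succeed. The number of steps from the first guess onwards is bounded by a computable function of $k$, and Theorem~\ref{thm:machine} applies.
\end{proof}

\begin{remark}
We have not tried to minimize the constants $12$ and $18$. Graphs of bandwidth at most $2$ are outerplanar, so for them \MD\ is solvable in polynomial time~\cite{DPSL}. Our results do not decide the values from $3$ to $11$. Nor do they apply to planar graphs of bounded bandwidth, since three rails and three centres already give a $K_{3,3}$ minor.
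\end{remark}

\end{document}
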